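# How Much Heterogeneity Does Stable Miscoordination Require?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arigapudi, Heller and Schreiber showed that miscoordination can be stable when agents best respond to samples of different sizes. We determine how different the sizes must be. The threshold is a factor of two, for the whole class of finite supermodular games with diminishing returns and any number of players and actions. If the largest sample in each population exceeds one and is at most twice the smallest, then every mixed stationary state is unstable and long-run play concentrates on pure Nash equilibria. Every set of sample sizes with a larger ratio supports stable miscoordination in some $2\times2$ coordination game. The proof rests on a new variance inequality for the sign of a sum with a random number of terms.

## 1 Introduction

Evolutionary game theory usually predicts that a population playing a coordination game settles on a convention. Arigapudi, Heller and Schreiber (2023, henceforth AHS) found an exception under a natural learning rule. In $2\times2$ games where agents best respond to random samples, a common sample size $k>1$ makes miscoordination unstable, whereas a mixture of small and sufficiently large samples can make it stable.

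These results concern the two extremes. Real populations are never exactly homogeneous, so the conventional prediction is useful only if it survives some heterogeneity. It is also needed in games with many players and actions. We therefore ask how much heterogeneity it can withstand in such games.

**Highlights of the Model.** There are finitely many populations, each with a finite ordered set of actions. The gain from raising one's action by one step weakly increases with the opponents' actions and weakly decreases with one's own. Each new agent draws a sample size, observes that many random profiles of opponents, and best responds to them.

**Main Results.** Theorem 1 considers populations in which no sample is more than twice as large as another, excluding the case in which all samples have size one. It shows that every mixed stationary state is unstable. From a random initial state, the expected fraction of time spent away from pure Nash equilibria tends to zero. In two-player games and in symmetric games, almost every trajectory converges to a pure equilibrium, under a regularity condition that is vacuous in two-action coordination games.

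Theorem 2 shows that the factor of two is exact at every scale. Thus no distribution on the sizes $50,\dots,100$ can stabilize miscoordination in any game of the class, while a distribution on the two sizes $50$ and $101$ can do so in a symmetric $2\times2$ game.

The intuition for the number two is as follows. Suppose that one observation of a rare action persuades an agent with sample size $k$ to adopt it. Her response is concave in the action's frequency, because a second observation adds nothing. This concavity can halt the action's spread at an interior state. However, the two observations that are redundant for her are enough to persuade anyone with sample size at most $2k$. The response of those who need both is convex, and offsets the concavity. Beyond $2k$, an agent may need three observations, and the offset disappears.

This intuition applies only near a pure state. The main work is to prove an inequality that holds at every state and for arbitrary payoffs (Proposition 1).

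**Extensions and Insights.** The threshold does not depend on the number of players or actions, but it does depend on diminishing returns. Theorem 3 shows that without this assumption any two distinct sample sizes can sustain a stable mixed state.

**Structure.** Section 2 presents the model and Section 3 the main results. Section 4 discusses their scope, Section 5 reviews related work, and Section 6 concludes. Complete proofs are in the Appendix.

## 2 Supermodular Coordination Games

### 2.1 Model

There are finitely many unit-mass populations. Population $i$ has actions $\{0,\dots,m_i\}$, where $m_i\ge1$. Its members face a finite list of opponent roles, each filled by an independent draw from a specified population. Several roles may be filled from the same population, including $i$ itself. This covers both one-population and multi-population dynamics.

Let $u_i(a,x)$ be the payoff from action $a$ against the opponents' profile $x$, and let
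$$g_{ia}(x)=u_i(a,x)-u_i(a-1,x),\qquad 1\le a\le m_i .$$
The game is *supermodular* if $g_{ia}(x)$ is nondecreasing in $x$. It has *diminishing returns* if $g_{ia}(x)$ is nonincreasing in $a$.

Both properties hold in the following games:

- all two-action supermodular games, including all $2\times2$ coordination games;
- minimum-effort games with any number of players and effort levels;
- linear-quadratic network games with complementarities, played on evenly spaced grids.

### 2.2 Evolutionary Dynamics

A *state* $p$ lists the share $p_{ia}$ of population $i$ that plays at least $a$, for $1\le a\le m_i$. The state space is
$$X=\{p:\ 1\ge p_{i1}\ge\dots\ge p_{im_i}\ge0\text{ for all }i\},$$
and its dimension is $D=\sum_i m_i$. We write $c=(i,a)$ for a coordinate and order states coordinatewise. The extreme states are $\mathbf 0$ and $\mathbf 1$. A state is *pure* if all its coordinates are $0$ or $1$, and *mixed* otherwise.

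A new agent in population $i$ draws a sample size $K$ from a finitely supported distribution $\theta_i$ on the positive integers. She observes $K$ independent profiles $x_1,\dots,x_K$ and adopts the highest best response to their empirical distribution. In two-action games this is the tie-breaking convention of AHS. Let $w_{ia}(p)$ be the probability that she chooses at least $a$. The *sampling dynamics* are
$$\dot p=w(p)-p. \tag{1}$$
Under diminishing returns,
$$w_{ia}(p)=\Pr\Big(\sum_{t=1}^K g_{ia}(x_t)\ge0\Big). \tag{2}$$

Let $\mathcal E$ be the set of pure stationary states. Each of them is a pure Nash equilibrium. A state $e\in\mathcal E$ is *regular* if $1$ is not an eigenvalue of the Jacobian $Dw(e)$. A stationary state is *unstable* if it is not Lyapunov stable.

**Definition 1.** A distribution $\theta$ of sample sizes is *narrow* if
$$1<\max\operatorname{supp}\theta\le2\min\operatorname{supp}\theta .$$

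The first inequality excludes only $\theta\equiv1$. In that case every state of a one-population $2\times 2$ coordination game is stationary.

### 2.3 Preliminary Analysis and Examples

In the standard $2\times2$ coordination game, player $i$ earns $u_i>0$ if both players choose action $1$, earns $1$ if both choose action $0$, and earns nothing otherwise. An agent with sample size $k$ chooses action $1$ iff she observes it at least $k/(1+u_i)$ times.

Take one population with $u=1.2$, in which a share $\alpha$ has sample size $2$ and the rest have sample size $5$. Then
$$w(p)-p=p(1-p)\big[2\alpha-1-(1-\alpha)(p-9p^2+6p^3)\big].$$
For $\alpha=0.507$ there is an asymptotically stable state near $p=0.051$, at which about one match in ten miscoordinates. Theorem 1 implies that no such example exists with sample sizes in $\{2,3,4\}$.

## 3 The Factor of Two

### 3.1 Narrow Heterogeneity and Unstable Miscoordination

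**Theorem 1.** *Consider a supermodular game with diminishing returns in which every $\theta_i$ is narrow.*

1. *Every mixed stationary state is unstable, and the linearization of (1) at that state has a positive eigenvalue.*
2. *If the initial state is drawn from any density on $X$, then*
$$\lim_{T\to\infty}\mathbb E\Big[\frac1T\int_0^T\operatorname{dist}(p(t),\mathcal E)\,dt\Big]=0 .$$
3. *If $\mathcal E$ is totally ordered and every state in $\mathcal E\setminus\{\mathbf 0,\mathbf 1\}$ is regular, then the trajectory from almost every initial state converges to a state in $\mathcal E$.*

The theorem places no restriction on how sample sizes compare across populations. Part 2 rules out cycles and other compact sets of mixed states that attract a positive measure of initial states.

The set $\mathcal E$ is totally ordered in every one-population model. It is also totally ordered in every two-player game, because the highest best response is monotone. The same holds in symmetric games with one population per player. There, a player who chooses less than another faces a higher profile, so all players choose alike at a pure stationary state. In two-action coordination games $\mathcal E=\{\mathbf 0,\mathbf 1\}$, and Part 3 needs no further assumption.

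*Sketch of proof.* Let $\varphi(z)=z(1-z)$, applied coordinatewise. The key step is the inequality
$$Dw(p)\,\varphi(p)\ \ge\ \varphi(w(p))+\gamma\,\varphi(w(p))^2\qquad(p\in X), \tag{3}$$
for some $\gamma>0$. The left side adds up the influence of each observation on a new agent's choice, and $\varphi(w(p))$ is the variance of that choice.

For a fixed sample size, the Efron–Stein inequality says that total influence is at least the variance. A random sample size adds variance without adding influence. We show that, within a factor of two, the slack in the Efron–Stein inequality always exceeds this added variance.

Inequality (3) says that new agents amplify a uniform increase in the log-odds of high actions, which gives Part 1. Parts 2 and 3 combine it with the monotonicity of the dynamics. See Appendices A.1–A.3. ∎

### 3.2 Wide Heterogeneity and Stable Miscoordination

**Theorem 2.** *Let $\mathcal K$ be a finite set of sample sizes with $\max\mathcal K>2\min\mathcal K$. There are a $2\times2$ coordination game and a distribution with support $\mathcal K$, common to both populations, that admit an asymptotically stable interior state. If $\min\mathcal K\ge2$, the game can be taken symmetric.*

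The proof, in Appendix A.4, uses the constructions of AHS (Theorems 2 and 4) and checks that they work as soon as the ratio exceeds two. Together, Theorems 1 and 2 give a complete characterization.

**Corollary 1.** *For a nonempty finite set $\mathcal K\ne\{1\}$ of sample sizes, the following are equivalent.*

1. *$\max\mathcal K>2\min\mathcal K$.*
2. *For some distributions with support $\mathcal K$, some $2\times2$ coordination game has an asymptotically stable interior state.*
3. *For some distributions with support $\mathcal K$, some supermodular game with diminishing returns has a Lyapunov stable mixed stationary state.*

## 4 Discussion

### 4.1 The Role of Diminishing Returns

Under diminishing returns, two samples that each recommend playing at least $a$ still do so when pooled. Without this property the threshold falls from two to one.

**Theorem 3.** *For any $1\le k<l$, there are a supermodular game and distributions $\theta_i$, each with support $\{k,l\}$, that admit an asymptotically stable mixed state.*

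The proof is in Appendix A.5.

### 4.2 Testable Experimental Prediction

An experimenter can control how many observations each subject sees. The model predicts eventual coordination whenever these numbers exceed one and lie within a factor of two in each role, regardless of their proportions. A larger ratio makes stable miscoordination possible, but only for suitable payoffs and proportions. Near the threshold, the suitable range can be small.

### 4.3 Limits of the Analysis

When the hypotheses of Part 3 fail, we prove only the time-average convergence in Part 2. We do not exclude trajectories that move between pure equilibria more and more rarely. The contracting games of AHS with three or more actions are not supermodular and are not covered.

## 5 Related Literature

**Instability of Miscoordination.** Echenique and Edlin (2004) show that mixed Nash equilibria of games with strict complementarities are unstable under a broad class of learning rules. Stationary states of sampling dynamics are typically not Nash equilibria, and they can be stable. Krishna (1992) studies fictitious play in supermodular games with diminishing returns. Hofbauer and Sandholm (2002) apply Hirsch's (1985) theory of cooperative systems to stochastic fictitious play. Our dynamics need not satisfy the irreducibility condition of that theory, and Lemma 6 takes its place.

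**Literature on Sampling Dynamics.** The dynamics and their stationary states originate with Sandholm (2001) and Osborne and Rubinstein (2003). Oyama, Sandholm and Tercieux (2015) allow random sample sizes, use the monotonicity of the dynamics in supermodular games, and give conditions under which an iterated $p$-dominant equilibrium is selected. Salant and Cherry (2020) and Osawa (2026) change the way agents respond to a sample.

The closest work is AHS. Their instability results (Theorems 1 and 1′) concern $2\times2$ games with one sample size per population, and are special cases of our Theorem 1.

**Variance Inequalities.** For a fixed number of binary observations, inequality (3) without its last term is due to Moore and Shannon (1956). For general observations it follows from Efron and Stein (1981). The new feature of Proposition 1 is the random number of observations. Its proof uses the decomposition of Hoeffding (1948) and the device of averaging over a circle, as in Katona (1972). Lemma 1 is related to the bound of Ahlswede and Katona (1978) on adjacent pairs of edges, and Lemma 2 is in the spirit of Friedgut, Kalai and Naor (2002).

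Mixtures of binomial tails also arise in recursions on Galton–Watson trees. In that setting, Johnson (2020) studies the emergence of a stable fixed point from zero, the mechanism used in Theorems 2 and 3.

## 6 Conclusion

In supermodular games with diminishing returns, sampling dynamics lead to coordination even when agents differ substantially in how much they observe. Apart from the degenerate case of populations that sample only once, stable miscoordination requires that some agents see more than twice as much as others in the same role. Any such spread makes it possible.

## Appendix: Formal Proofs

### A.1 General Result for Sums of Random Length

Let $\xi_1,\xi_2,\dots$ be i.i.d. real random variables. Put $S_j=\xi_1+\dots+\xi_j$, $f_j=\mathbf 1\{S_j\ge0\}$, and
$$F_j=\mathbb Ef_j,\qquad I_j=j\,\mathbb E\operatorname{Var}(f_j\mid\xi_2,\dots,\xi_j),\qquad s_j=I_j-\varphi(F_j).$$
For two sums of $j$ terms that share exactly $j-1$ terms, $I_j/j$ is the probability that the first is nonnegative and the second is negative.

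**Proposition 1.** *For every narrow $\theta$ there is $\gamma>0$ with the following property. For any law of $\xi_1$, if $K\sim\theta$ is independent of the $\xi$'s and $F=\Pr(S_K\ge0)$, then*
$$\mathbb E I_K\ge\varphi(F)+\gamma\varphi(F)^2 .$$

We use the Hoeffding decomposition $f_j=\sum_{H\subseteq\{1,\dots,j\}}f_{j,H}$. Its terms are orthogonal, and $f_{j,H}$ depends only on the variables in $H$ and has mean zero in each of them. With $W_{j,h}=\sum_{|H|=h}\mathbb Ef_{j,H}^2$,
$$\varphi(F_j)=\sum_{h\ge1}W_{j,h},\qquad I_j=\sum_{h\ge1}hW_{j,h},\qquad s_j=\sum_{h\ge2}(h-1)W_{j,h}\ge0. \tag{4}$$

**Lemma 1.** *Let $Y,Y'$ be i.i.d., $g=\mathbf 1\{Y+Y'\ge0\}$ and $G=\mathbb Eg$. Let $\omega$ be the $L^2$ norm of $g-\mathbb E[g|Y]-\mathbb E[g|Y']+G$. Then*
$$|G-\Pr(Y\ge0)|\le\omega\qquad\text{and}\qquad\varphi(G)\le2\omega-2\omega^2 .$$

*Proof.* Let $\pi=\Pr(Y\ge0)$ and $v=\varphi(\pi)$. The case $v=0$ is trivial. Otherwise let $r=\Pr(g=1\mid Y\ge0>Y')$ and $d=|2r-1|$. Then $G=\pi^2+2vr=\pi+v(2r-1)$.

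Take independent copies $Y_1,\dots,Y_4$ and put $g_{ab}=\mathbf 1\{Y_a+Y_b\ge0\}$. By orthogonality,
$$4\omega^2=\mathbb E(g_{13}-g_{14}-g_{23}+g_{24})^2 .$$
With probability $4v^2$, exactly one of $Y_1,Y_2$ and exactly one of $Y_3,Y_4$ is nonnegative. Given any such sign pattern, the bracket equals $\pm(1-B-B')$ with $B,B'$ independent Bernoulli$(r)$ variables. Its mean square is $(1+d^2)/2$. Hence
$$\omega\ge\omega_0:=v\sqrt{(1+d^2)/2}\ \ge vd=|G-\pi|.$$
Next, $\varphi(G)\le v+vd\sqrt{1-4v}-v^2d^2$. By Cauchy–Schwarz,
$$\varphi(G)+2\omega_0^2\le v\big(1+v+d\sqrt{1-4v}\big)\le v\sqrt{1+d^2}\sqrt{2-2v+v^2}\le2\omega_0 .$$
Finally, $\omega^2\le\varphi(G)\le1/4$, and $2z-2z^2$ is increasing on $[0,1/2]$. ∎

**Lemma 2.** *For $j\ge2$ and $k\ge1$,*
$$\min(I_j,1)\le\frac{j}{j-1}\sqrt{2s_j},\qquad (F_{2k}-F_k)^2\le\frac{k}{2k-1}\,s_{2k}.$$

*Proof.* Let $\kappa=j/(j-1)$. Choose two disjoint blocks of $\lfloor j/2\rfloor$ indices in $\{1,\dots,j\}$. Let $\Omega$ be the sum of $\mathbb Ef_{j,H}^2$ over the sets $H$ that meet both blocks. The fraction of pairs that meet both blocks is $\kappa/2$ for even $j$ and less than $1/2$ for odd $j$. By symmetry and (4), $\Omega\le\kappa s_j/2$ for even $j$, and $\Omega\le s_j/2$ for odd $j$.

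For even $j$, apply Lemma 1 to the block sums, for which $\omega^2=\Omega$. This proves the second claim and gives $\varphi(F_j)\le2\sqrt\Omega-2\Omega$.

For odd $j$, condition on the remaining variable $\xi$, add $\xi/2$ to each block sum, and apply Lemma 1. The conditional value of $\omega^2$ has mean $\Omega$. Also,
$$\mathbb E\operatorname{Var}(f_j\mid\xi)=\varphi(F_j)-W_{j,1}/j\ge\varphi(F_j)/\kappa .$$
Jensen's inequality gives $\varphi(F_j)\le\kappa(2\sqrt\Omega-2\Omega)$.

For the first claim we may assume $\kappa\sqrt{2s_j}<1$. Both upper bounds on $\Omega$ are then below $1/4$, so we may substitute them. In either case we obtain $\varphi(F_j)\le\kappa\sqrt{2s_j}-\kappa s_j$. Adding $s_j$ completes the proof. ∎

The next lemma is where the factor of two enters.

**Lemma 3.** *If $2\le k<l\le2k$, then $|F_k-F_l|\le0.995\,(\sqrt{s_k}+\sqrt{s_l})$.*

*Proof.* The case $l=2k$ follows from Lemma 2, so let $l<2k$. Label the half-lines $[0,\infty)$ and $(-\infty,0)$ as *plus* and *minus*, in such a way that $S_l$ is at least as likely as $S_k$ to be plus. A set of indices receives the label of its sum. Define
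$$\delta=\Pr(S_k\text{ is minus},\ S_l\text{ is plus})\ge|F_k-F_l|,\qquad r=\frac{k-1}{l-1}\in[\tfrac12,1).$$
We use two elementary facts.

(a) Place $n$ indices on a circle and let $1\le j<n$. At least one arc of length $j$ has the label of the whole set. Indeed, the arc sums add up to $j$ times the total, and both half-lines are convex cones.

(b) Suppose a cyclic sequence of $n$ labels contains a given label. Then the number of terms with the other label is at most $n-1$ times the number of changes from plus to minus.

*Step 1: $\sqrt{s_k}\ge r\delta/\sqrt2$.* Place $1,\dots,l$ on a circle and consider the arcs of length $k$. When $S_l$ is plus, (a) and (b) bound the number of minus arcs by $l-1$ times the number of changes from plus to minus. Taking expectations gives $l\delta\le(l-1)\,lI_k/k$. Hence $k\delta/(l-1)\le\min(I_k,1)$, and Lemma 2 applies.

*Step 2: $\delta^2\le Cs_l$, where*
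$$C=\frac{3l+k-1}{2l-1}+\frac{k-1}{l}.$$
Split $\{1,\dots,2l\}$ into $l$-sets $B,B'$, and fix $k$-sets $A\subset B$ and $A'\subset B'$. Let $\mathcal G$ be the $\sigma$-field generated by the unordered values $\xi_1,\dots,\xi_{2l}$. Given $\mathcal G$, these values are arranged uniformly at random. Define three probabilities conditional on $\mathcal G$:

- $q$ is the probability that $A,A'$ are minus and $B,B'$ are plus;
- $\mu$ is the probability that $B$ and $\{1,\dots,2l\}$ have different labels;
- $\beta$ is the probability that two fixed $l$-sets differing in one index are plus and minus, respectively.

Then $\mathbb Eq=\delta^2$ and $\mathbb E[l\beta]=I_l$.

At most one of $B,B'$ can differ in label from their union. By symmetry, the conditional probability that $B$ is plus and $B'$ is minus therefore equals $\mu$. Thus $\mu\le1/2$ and $\mathbb E\mu=\varphi(F_l)$. Moving from $B$ to $B'$ by $l$ swaps gives $\mu\le l\beta$. Consequently,
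$$\sigma:=l\beta-\mu\ge0,\qquad\mathbb E\sigma=s_l .$$

We claim that, with $b=(k-1)/l$,
$$q\le(3+b)\,\mu(1-2\mu)+b\sigma. \tag{5}$$
If $S_{2l}$ is minus, then $q=0$ and (5) holds. Suppose that $S_{2l}$ is plus. Since $B$ and $B'$ must both be plus, $q\le1-2\mu$.

For a second bound, place $A'$ on a circle. Let $E_1,\dots,E_k$ be its arcs of length $l-k$, which are proper arcs because $l<2k$. If $A$ and $A'$ are minus, then (a) shows that one of the $l$-sets $A\cup E_t$ is minus. By (b),
$$k\,\mathbf 1\{A,A'\text{ minus}\}\le\#\{t:A\cup E_t\text{ minus}\}+(k-1)\,\#\{t:A\cup E_t\text{ plus},\ A\cup E_{t+1}\text{ minus}\}.$$
Taking conditional expectations gives
$$q\le\mu+(k-1)\beta=(1+b)\mu+b\sigma .$$
Averaging the two bounds on $q$ with weights $2\mu$ and $1-2\mu$ proves (5).

It remains to bound $\mathbb E[\mu(1-2\mu)]$. The variable $\mathbb E[f_l|\mathcal G]$ is the average of $f_l$ over all $l$-subsets of $\{1,\dots,2l\}$. By orthogonality, its variance is $\sum_{h\ge1}c_hW_{l,h}$, where $c_h=\binom lh/\binom{2l}h$. Since $\operatorname{Var}(f_l|\mathcal G)=\mu(1-\mu)$,
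$$\mathbb E[\mu(1-2\mu)]=2\mathbb E[\mu(1-\mu)]-\mathbb E\mu=\sum_{h\ge1}(1-2c_h)W_{l,h}\le\frac{l}{2l-1}\,s_l .$$
The last step uses (4), together with $1-2c_1=0$, $1-2c_2=l/(2l-1)$, and $1-2c_h\le1$. Taking expectations in (5) completes Step 2.

*Step 3.* Since $r\ge1/2$ and $l\ge3$,
$$C=\tfrac32(1+r)+\frac{3-r}{2(2l-1)}-\frac rl\ \le\ \tfrac32(1+r)+\frac{l+2}{4l(2l-1)}\ \le\ \frac{19}{12}+\frac{3r}2 .$$
Steps 1 and 2 now give
$$\sqrt{s_k}+\sqrt{s_l}\ge\delta\Big[\frac r{\sqrt2}+\Big(\frac{19}{12}+\frac{3r}2\Big)^{-1/2}\Big].$$
The bracket is increasing for $r\ge1/2$. At $r=1/2$ it equals $\sqrt{1/8}+\sqrt{3/7}>1.008>1/0.995$. ∎

*Proof of Proposition 1.* We first show that
$$\operatorname{Var}(F_K)\le(1-\eta)\,\mathbb Es_K \tag{6}$$
for some $\eta>0$ that depends only on $\theta$.

Suppose that $\min\operatorname{supp}\theta\ge2$. By Lemma 3, the closed intervals with centers $F_j$ and radii $0.995\sqrt{s_j}$, for $j\in\operatorname{supp}\theta$, intersect pairwise. They therefore have a common point $z$, and
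$$\operatorname{Var}(F_K)\le\mathbb E(F_K-z)^2\le0.995^2\,\mathbb Es_K .$$
Otherwise the support is $\{1,2\}$, and Lemma 2 gives $\operatorname{Var}(F_K)\le\theta(1)\theta(2)s_2=\theta(1)\,\mathbb Es_K$. This proves (6).

Since $\varphi(F)=\mathbb E\varphi(F_K)+\operatorname{Var}(F_K)$, inequality (6) yields $\mathbb EI_K-\varphi(F)\ge\eta\,\mathbb Es_K$. Let $l=\max\operatorname{supp}\theta$. By Lemma 2 and (6),
$$\varphi(F)\le\varphi(F_l)+|F-F_l|\le\sqrt{8s_l}+\sqrt{\operatorname{Var}(F_K)/\theta(l)}\le4\sqrt{\mathbb Es_K/\theta(l)} .$$
Take $\gamma=\eta\,\theta(l)/16$. ∎

### A.2 Properties of the Dynamics

Throughout A.2 and A.3, the game is supermodular with diminishing returns and every $\theta_i$ is narrow.

**Lemma 4.** *The map $w$ is polynomial, $Dw\ge0$ on $X$, and (3) holds for some $\gamma>0$.*

*Proof.* The probability of each sample is a polynomial in $p$. Fix a coordinate $c=(i,a)$. The indicator of the event in (2) is nondecreasing in each sampled action.

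Consider one sampled action, drawn from population $j$, and hold all the others fixed. As a function of this action, the indicator is either constant or equal to $\mathbf 1\{\text{action}\ge a'\}$ for a unique $a'\ge1$. In the second case, call the action *pivotal at* $(j,a')$. The conditional variance of the indicator is then $\varphi(p_{ja'})$.

Increasing $p_{ja'}$ moves probability from action $a'-1$ to action $a'$. By the product rule, $\partial w_c/\partial p_{ja'}$ is the expected number of sampled actions that are pivotal at $(j,a')$. Thus $Dw\ge0$, and $[Dw(p)\varphi(p)]_c$ is the expected sum of the conditional variances over all sampled actions.

By the Efron–Stein inequality, applied within each observed profile, this is at least $\mathbb EI_K$ for $\xi_t=g_{ia}(x_t)$. Apply Proposition 1, taking the smallest $\gamma$ over the populations. ∎

Let $\Phi_t$ be the semiflow of (1) on $X$. Because $w$ is nondecreasing, the following standard facts hold (Smith, 1995, Chapters 1 and 3).

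- **(M1)** $\Phi_t$ preserves the order.
- **(M2)** If $x\le w(x)$, then $\Phi_t(x)$ is nondecreasing in $t$ and converges to a stationary state.
- **(M3)** If, for some $t>0$, all coordinates of $\Phi_t(x)-x$ are positive or all are negative, then the trajectory of $x$ converges.

Define the *log-odds shift*, coordinatewise, by
$$T_s(z)=\frac{e^sz}{1-z+e^sz}.$$
It is an order-preserving diffeomorphism of $X$, and $\partial_sT_s(z)=\varphi(T_s(z))$.

**Lemma 5.** *Let $b\in X$ satisfy $b\le w(b)$. Then $T_sb\le w(T_sb)$ for all $s\ge0$. Suppose also that $z\in X$ satisfies $w(z)\le z$ and $T_\sigma b\le z$ for some $\sigma>0$. Then $z_c=1$ whenever $b_c>0$.*

*Proof.* By (3), the function $h(s)=w_c(T_sb)$ satisfies $h'\ge\varphi(h)+\gamma\varphi(h)^2$, and $h(0)\ge b_c$. Hence $h(s)\ge T_sb_c$, with strict inequality if $s>0$ and $0<b_c<1$. This gives the first claim.

Suppose that $s^*=\sup\{s:T_sb\le z\}\ge\sigma$ is finite. Then $z_c=T_{s^*}b_c$ for some $c$ with $0<b_c<1$. But $z_c\ge w_c(z)\ge w_c(T_{s^*}b)>T_{s^*}b_c$, a contradiction. Thus $s^*=\infty$, which gives the second claim. ∎

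The next lemma shows that ordered trajectories stay uniformly apart in log-odds.

**Lemma 6.** *For every interior $x\in X$ there is $r>0$ such that*
$$\Phi_t(T_{s'}x)\ge T_{r(s'-s)}\Phi_t(T_sx)\qquad(t\ge0,\ 0\le s\le s'\le1).$$

*Proof.* Let $p(t)=\Phi_t(T_sx)$, whose coordinates stay in $(0,1)$, and let $v(t)=\partial_sp(t)$. Both $v$ and $\dot p$ solve $\dot y=(Dw(p(t))-I)y$, an equation that preserves nonnegativity. Since $v(0)=\varphi(T_sx)$, there is a constant $C$, independent of $s\in[0,1]$, with $|\dot p(0)|\le Cv(0)$. Hence $|\dot p(t)|\le Cv(t)$ for all $t\ge0$.

Choose $r\in(0,1)$ with $Cr<1$ and $\gamma(1-Cr)^2>(Cr)^2$. We claim that $v>r\varphi(p)$ in every coordinate at all times. Otherwise, consider the first time at which equality holds in some coordinate $c$. At that time, $|\dot p_c|\le Cr\varphi(p_c)$, and so $\varphi(w_c)\ge(1-Cr)\varphi(p_c)$. By (3),
$$\frac d{dt}\big[v_c-r\varphi(p_c)\big]\ge r\big[\varphi(w_c)+\gamma\varphi(w_c)^2-\varphi(p_c)-(1-2p_c)\dot p_c\big]=r\big[\gamma\varphi(w_c)^2-\dot p_c^{\,2}\big]>0 .$$
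This is impossible at a first zero. The claim says that $\partial_s\log\frac{p_c}{1-p_c}>r$. Integrating over $s$ proves the lemma. ∎

Call a tuple of solutions in $X$, defined for all $t\in\mathbb R$, *recurrent* if its translates along some sequence $t_n\to\infty$ converge to it pointwise. The next proof adapts Hirsch's (1985) method of comparing a trajectory with time shifts of another.

**Lemma 7.** *Let $(p,q,z)$ be a recurrent triple. Suppose that $T_\sigma p(t)\le q(t)$ and $T_\sigma q(t)\le z(t)$ for some $\sigma>0$ and all $t$. Then $z_c(0)=1$ whenever $p_c(0)>0$.*

*Proof.* If $p(\tau)\le q(0)$, then (M1) gives $p(t+\tau)\le q(t)$ for $t\ge0$. Recurrence extends this to all $t\in\mathbb R$. Let
$$\tau^*=\sup\{\tau\ge0:\ p(\tau')\le q(0)\text{ for all }\tau'\in[0,\tau]\}.$$

Suppose that $\tau^*<\infty$. Then $p_c(\tau^*)=q_c(0)$ for some $c$ such that $p_c$ is not constant. The function $g(t)=q_c(t)-p_c(t+\tau^*)$ is nonnegative and satisfies $\dot g\ge-g$ and $g(0)=0$. It therefore vanishes for $t\le0$. Solutions of a polynomial differential equation are analytic, so $g\equiv0$. Thus
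$$p_c(t+\tau^*)\ge T_\sigma p_c(t)\quad\text{for all }t. \tag{7}$$
Choose $t_0$ with $0<p_c(t_0)<1$. Then (7) forces $\tau^*>0$. Since $\dot p_c\ge-p_c$, the function $p_c$ is bounded away from zero on $[t_0,t_0+\tau^*]$. Iterating (7) gives $p_c(t)\to1$. By recurrence $p_c\equiv1$, a contradiction.

Hence $\tau^*=\infty$. Put $b=\sup_tp(t)$ and $\underline z=\inf_tz(t)$, coordinatewise. Both belong to $X$. By recurrence, $b$ is also the supremum of $p$ over any forward half-line. So $q(t)\ge b$ for all $t$, and therefore $\underline z\ge T_\sigma b$.

Every solution in $X$ defined on $\mathbb R$ satisfies $p(t)=\int_0^\infty e^{-\tau}w(p(t-\tau))\,d\tau$. This gives $b\le w(b)$ and $w(\underline z)\le\underline z$. Apply Lemma 5. ∎

### A.3 Proof of Theorem 1 (Narrow Heterogeneity)

**Part 1.** Let $p$ be a mixed stationary state. Then $\varphi(p)\ne0$, and (3) gives $Dw(p)\varphi(p)\ge(1+\gamma')\varphi(p)$ for some $\gamma'>0$. By Perron–Frobenius, $Dw(p)-I$ has a positive eigenvalue.

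For any $s>0$, Lemma 5 and (M2) show that the trajectory from $T_sp$ converges to a stationary state $z\ge T_sp$. By Lemma 5 again, $z_c=1$ whenever $0<p_c<1$. Since $T_sp\to p$ as $s\to0$, the state $p$ is unstable.

**Part 2.** Measure distance in the maximum norm, and let
$$\psi_T(x)=\frac1T\int_0^T\operatorname{dist}(\Phi_t(x),\mathcal E)\,dt\in[0,1].$$
Fix an interior $x$, an integer $n$, and $s\in[0,1/n]$. Consider jointly the $n$ trajectories that start at $T_{s+j/n}x$, for $0\le j<n$.

Any weak limit of their joint time averages is an invariant probability measure on the joint $\omega$-limit set. By the Poincaré recurrence theorem, almost every point $(p^0,\dots,p^{n-1})$ under this measure generates a recurrent tuple. By Lemma 6, $T_{r/n}p^j(t)\le p^{j+1}(t)$ for all $t\in\mathbb R$.

Lemma 7 shows that $p^j_c>0$ implies $p^{j'}_c=1$ for all $j'\ge j+2$. For each $c$, at most two of the numbers $p^j_c$ can therefore lie in $(0,1)$. So all but at most $2D$ of the states $p^j$ are pure.

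These pure states are stationary. Indeed, $e^tp_c(t)$ and $e^t(1-p_c(t))$ are nonnegative and nondecreasing, so a solution that is pure at time $0$ was constant at all earlier times. It follows that
$$\limsup_{T\to\infty}\sum_{j=0}^{n-1}\psi_T(T_{s+j/n}x)\le2D .$$
Integrating over $s\in[0,1/n]$ and using the reverse Fatou lemma gives
$$\limsup_{T\to\infty}\int_0^1\psi_T(T_sx)\,ds\le 2D/n .$$
Since $n$ is arbitrary, this integral tends to zero.

For $s\in[0,1]$, the Jacobian determinant of $T_s$ is at most $e^D$. By a change of variables and dominated convergence,
$$\int_X\psi_T(x)\,dx\le e^D\int_X\int_0^1\psi_T(T_sx)\,ds\,dx\longrightarrow0 .$$
Because $0\le\psi_T\le1$, the same limit holds under any density.

**Part 3.** By Part 2, there is a sequence $T_n\to\infty$ with $\psi_{T_n}(x)\to0$ for almost every $x$. Fix such an interior $x$, and let $p(t)=\Phi_t(x)$. If $\mathbf 0$ or $\mathbf 1$ is a limit point of $p(t)$, then (M3) gives convergence to that point, which is therefore in $\mathcal E$. Assume that neither is a limit point.

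Along a subsequence of $T_n$, the time averages of $p(t)$ converge to a probability measure $\nu$ on $\mathcal E$. Let $e$ and $e'$ be the highest and lowest atoms of $\nu$. Both are limit points of $p(t)$, so both are regular. We show that $\liminf p(t)\ge e$. The order-reversed argument gives $\limsup p(t)\le e'$, and convergence follows.

Let $L=\{c:e_c=1\}$ and $U=\{c:e_c=0\}$. Let $J$ be the $L\times L$ block of $Dw(e)$, with spectral radius $\rho$. For $c\in L$, we have $w_c=1$ on $\{p\in X: p\ge e\}$. Hence $Dw(e)$ is block triangular, $\rho$ is one of its eigenvalues, and $\rho\ne1$. Moreover, for $p\in X$ and $c\in L$,
$$1-w_c(p)=w_c(p\vee e)-w_c(p)=\sum_{c'\in L}\big(J_{cc'}+O(\|p-e\|)\big)(1-p_{c'}). \tag{8}$$

*The case $\rho>1$ is impossible.* Let $\ell\ge0$ be a left eigenvector of $J$ for $\rho$, and put $V=\sum_{c\in L}\ell_c(1-p_c)>0$. Always $\dot V\ge-V$.

Define $\hat p$ as follows. On $U$, let $\hat p=p$. For $(i,a)\in L$, let $\hat p_{ia}$ be the minimum of $p_{ia'}$ over those $a'\le a$ with $\ell_{ia'}>0$, or $1$ if there are none. Then $\hat p\in X$ and $\hat p\ge p$. The two states agree on the support of $\ell$, and $1-\hat p_c=O(V)$ on $L$.

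Apply (8) to $\hat p$ and use $w(p)\le w(\hat p)$. This gives $\epsilon,\delta>0$ such that $\dot V\ge\delta V$ whenever $V<\epsilon$ and $\|p_U\|<\epsilon$. Thus, at almost every time,
$$\frac d{dt}\log\min(V,\epsilon)\ge\delta\,\mathbf 1\{V<\epsilon,\ \|p_U\|<\epsilon\}-\mathbf 1\{\|p_U\|\ge\epsilon\}.$$
Average over $[0,T_n]$ along the subsequence. The logarithm is bounded above, and every atom of $\nu$ vanishes on $U$. We obtain $0\ge\delta\,\nu(\{e\})$, a contradiction.

*The case $\rho<1$.* Choose a strictly positive vector $d$ and $\lambda<1$ such that $Jd<\lambda d$ in every coordinate. Put $V=\max_{c\in L}(1-p_c)/d_c$. When $V$ is small, (8) applied to $p\wedge e$ gives
$$1-w_c(p)\le1-w_c(p\wedge e)\le\lambda Vd_c\qquad(c\in L).$$
So once $V$ is small enough, it decays exponentially. It does become small, because $e$ is a limit point. Hence $\liminf p(t)\ge e$. ∎

### A.4 Proof of Theorem 2 (Wide Heterogeneity)

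We use Proposition 1(3) of AHS: in a $2\times2$ coordination game, an interior stationary state is asymptotically stable if $w_1(w_2(p))-p$ changes sign there from positive to negative. This function is a polynomial. It therefore suffices to make it positive at one point of $(0,1)$ and negative at a larger one.

That property survives small changes in $\theta$. We may thus work with the two sizes $k=\min\mathcal K$ and $l=\max\mathcal K$, and afterwards give small positive weights to the other sizes.

*Case $k\ge2$.* Since $l>2k$, we can choose $u_1=u_2=u$ with $2/l<1/(1+u)<1/k$. An agent with sample size $k$ then needs one observation of action $1$ to adopt it, and an agent with sample size $l$ needs at least three. With $\theta(k)=\alpha$,
$$w(p)=\alpha kp-\alpha\tbinom k2p^2+O(p^3).$$
At $\alpha=1/k$, we have $w(\hat p)<\hat p$ for some small $\hat p>0$. For slightly larger $\alpha$ this inequality persists, while $w(p)>p$ near zero. Since $w$ is increasing, $w(w(p))-p$ has the same signs.

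*Case $k=1$.* Here $l\ge3$. Take $u_1=1/u_2>l-1$ and $\theta(l)=\alpha$. Then
$$w_1(p)=(1-\alpha)p+\alpha\big(1-(1-p)^l\big),\qquad w_2(p)=(1-\alpha)p+\alpha p^l .$$
The slope of $w_1\circ w_2$ at both endpoints is $(1-\alpha)(1+(l-1)\alpha)$, which exceeds one for small $\alpha>0$. Hence $w_1(w_2(p))-p$ is positive near $0$ and negative near $1$. ∎

### A.5 Proof of Theorem 3 (No Diminishing Returns)

Choose $\tau$ with $k\tau<1<l\tau<2$. There are populations $0,1,\dots,h$.

- Population $i\ge1$ has actions $\{0,1\}$ and one opponent, drawn from population $i-1$. Its payoff is $a(\mathbf 1\{x\ge1\}-\tau)$.
- Population $0$ has actions $\{0,\dots,R_0\}$ and $R_0$ opponents, drawn from population $h$. Its payoff is $\sum_{j=1}^aM^j(x_j-\tau)$.

The game is supermodular. For large $M$, the sample payoff of an action $a\ge1$ in population $0$ has the sign of its last term. Therefore, in every population, an agent chooses a positive action iff she sees a positive action in some single role at least once (if $K=k$) or at least twice (if $K=l$).

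Let $p_i$ be the share of population $i$ that plays a positive action. Let $R_i$ be its number of opponents, and let $\alpha_i=\theta_i(k)$. Then $\dot p_i=w_i(p_{i-1})-p_i$, with indices modulo $h+1$, where
$$w_i(p)=A_ip\big(1+B_ip+O(p^2)\big),\qquad A_i=\alpha_ikR_i,\qquad B_i=-\frac{kR_i-1}2+\frac{1-\alpha_i}{\alpha_ik}\binom l2 .$$
For $i\ge1$ take $\alpha_i=1/(2k)$, so that $A_i=1/2$ and $B_i<l^2$. Take $\alpha_0=1/(8kl^2)$ and $R_0=2^{h+3}l^2$, so that $A_0=2^h$.

The composition $H=w_0\circ w_h\circ\dots\circ w_1$ satisfies $H(p)=p+\beta p^2+O(p^3)$, where
$$\beta=\sum_{i=1}^h2^{1-i}B_i+2^{-h}B_0\le2l^2-4kl^2+2^{-h}\big(\tfrac12+4l^4\big).$$
Fix $h$ large enough that $\beta<0$, and then raise $\alpha_0$ slightly. The implicit function theorem, applied to $H(p)/p-1$, gives a small fixed point $p^*>0$ with $0<H'(p^*)<1$.

At the corresponding stationary state, the eigenvalues $\lambda$ of the cyclic system satisfy $(\lambda+1)^{h+1}=H'(p^*)$, so they have negative real parts. The remaining coordinates of population $0$ do not feed back into this system, and they contribute only the eigenvalue $-1$. The state is therefore mixed and asymptotically stable. ∎
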